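# Event-Triggered Output-Feedback Control of a Highly Re-Entrant Manufacturing System with Unknown Production Speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We design an event-triggered boundary controller for the nonlocal continuum model of highly re-entrant manufacturing systems. The controller measures only the outflux and depends only on the desired density. For every positive, locally Lipschitz speed law and every desired density, including congested operating points and the point of maximal throughput, it gives exponential stability in the logarithmic norm for arbitrarily large initial data, with a positive dwell time. The only excluded initial conditions are the other exact equilibria, and we prove that this exclusion is unavoidable. The design uses jumps of the control signal as markers that reveal the unmeasured work in progress. We also establish robustness with respect to measurement errors when a priori bounds are available. Finally, we give a necessary and sufficient condition for global stability under the static outflux feedback of Coron and Wang, for general speed laws.

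## 1 Introduction

Event-triggered control updates an actuator only when the measured behavior of the plant calls for it [1,2]. For hyperbolic PDEs there are Lyapunov-based designs [3] and observer-based designs [4,5], the latter for linear plants with known coefficients. Triggered identifiers for unknown delays have also been developed [6].

Factories with many re-entrant production steps are modeled by a transport equation whose speed $\lambda(W)$ depends on the total load $W$ [7,8]. Its stabilization has been studied with two kinds of measurement. When $W$ is measured and $\lambda$ is known, Karafyllis and Krstic [9] stabilize every uniform density $\rho_s$ with the influx $\rho_s\lambda(W)$. Diagne and Karafyllis [10] give event-triggered and sampled-data versions of this law for non-increasing $\lambda$. Their trigger uses the whole density profile, and they leave event-triggered output feedback open.

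When only the outflux is measured, Coron and Wang [11] prove local exponential stability of $\rho_s>0$ under a static law, provided that the throughput $w\lambda(w)$ has positive slope at $\rho_s$. Chen, Liu and Wang [12] make this result global for the family $\lambda(w)=A/(B+w)$, and input-to-state stability for that family is studied in [13]. More recently, semi-global and local exponential stability were obtained with time-varying feedback laws [14].

Global output feedback faces three obstacles. The boundary fluxes give the load only up to an additive constant. At maximal throughput the linearization is not detectable. Moreover, $\lambda$ is an empirical curve that is rarely known over the whole range of loads. We overcome all three and prove the following results.

- One event-triggered outflux controller, which contains no information on $\lambda$, exponentially stabilizes any prescribed density. It does so from every initial condition that is not another equilibrium (Theorem 2).
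- This exceptional set cannot be reduced. For known $\lambda$, a density is globally stabilizable from the outflux if and only if no other density has the same throughput (Theorem 3).
- Given a priori bounds, a simplified controller tolerates measurement errors (Theorem 4).
- The static law of [11] is globally stabilizing if and only if an explicit sign condition holds (Theorem 5).

To our knowledge, global outflux feedback for general speed laws was not previously available, even with known $\lambda$ and continuous actuation.

Several ingredients are classical. The logarithmic norm comes from [9,10]. Regulating the load by matching releases to departures is the idea of CONWIP [15]. Input discontinuities have been used to identify delays [16], and switching through increasingly cautious controllers goes back to [17,18]. The new mechanism is that each corrective jump of the influx also measures the load exactly, without a model. Because these jumps shrink geometrically, the controller can expose a false measurement within a bounded time.

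Section 2 presents the model and Section 3 the notion of solution. Section 4 contains the design and the main results. Examples are given in Section 5 and conclusions in Section 6. Two proofs are deferred to the Appendix.

**Notation.**

- $\mathbb R_+=[0,+\infty)$ and $\operatorname{sat}(z)=\max(-1,\min(1,z))$. We set $\operatorname{sgn}(0)=1$.
- A piecewise continuous function has finite one-sided limits and finitely many discontinuities on bounded intervals.
- $X$ is the set of left-continuous, piecewise continuous functions on $(0,1]$ with positive infimum. It contains the state space of [10].

## 2 Continuum Model of Highly Re-Entrant Manufacturing Systems

The density $\rho(t,x)$ of parts at production stage $x\in[0,1]$ obeys

$$\frac{\partial\rho}{\partial t}+\lambda(W(t))\frac{\partial\rho}{\partial x}=0,\qquad W(t)=\int_0^1\rho(t,x)\,dx. \tag{1}$$

The control is the influx $u$ and the measurement is the outflux $y$:

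$$u(t)=\lambda(W(t))\rho(t,0),\qquad y(t)=\lambda(W(t))\rho(t,1). \tag{2}$$

Hence $\dot W=u-y$. We assume only that $\lambda:\mathbb R_+\to(0,+\infty)$ is locally Lipschitz. For a desired density $\rho_s>0$ we write

$$\ell=\ln\lambda,\qquad f(w)=w\lambda(w),\qquad u_s=f(\rho_s).$$

An *initial pair* $(\rho_0,u_-)$ consists of a profile $\rho_0\in X$ and the influx $u_-=u(0^-)>0$ in force when the controller is switched on. It is an *equilibrium pair at $w$* if $\rho_0\equiv w$ and $u_-=f(w)$.

## 3 Notion of Solution

Solutions are understood along characteristics, as in [8,10]. That is, $W$ is continuous and

$$s(t)=\int_0^t\lambda(W(\tau))\,d\tau,\qquad \rho(t,x)=b(s(t)-x), \tag{3}$$

where $b(-x)=\rho_0(x)$ for $x\in(0,1]$ and $b(s(t))=u(t)/\lambda(W(t))$ for $t\ge0$. We regard signals as functions of $t$ or of $s$, and a prime denotes $d/ds$. Then

$$W=\int_{s-1}^s b,\qquad W'=b(s)-b(s-1),\qquad y=\lambda(W)\,b(s-1). \tag{4}$$

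**Theorem 1.** *Let $\rho_0\in X$, and let $u$ be positive, right-continuous and piecewise constant. Then (1), (2) has a unique solution on $\mathbb R_+$. The functions $b$ and $y$ are positive, right-continuous and piecewise continuous.*

*If $\ln u$ jumps by $\eta$ at a time $T>0$, then $\ln y$ jumps by $\eta$ at the time $t^*$, if any, at which $s(t^*)=s(T)+1$. Moreover,*

$$t^*\le t\iff\int_T^t(u+y)\ge W(T)+W(t), \tag{5}$$

$$W(t)=\int_T^tu-\int_{t^*}^ty\qquad\text{for }t\ge t^*. \tag{6}$$

The proof is given in Appendix A. We call such a jump a *marker* and say that it *exits* at $t^*$.

Let $J(t)$ be the smallest closed interval containing the numbers

$$\ln\frac{\rho(t,x)}{\rho_s}\quad(0<x\le1)\qquad\text{and}\qquad\ln\frac{u(t^-)}{\rho_s\lambda(W(t))}.$$

Let $\omega(t)$ be its length, and let $r(t)=\max\{|z|:z\in J(t)\}$. For $t>0$ the last number is the limit of the others as $x\to0^+$, so

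$$r(t)=\sup_{0<x\le1}\left|\ln\frac{\rho(t,x)}{\rho_s}\right|\qquad(t>0).$$

Since $\ln(W(t)/\rho_s)\in J(t)$, we also have

$$r(t)\le|\ln(W(t)/\rho_s)|+\omega(t). \tag{7}$$

## 4 Event-Triggered and Static Output-Feedback Design

### 4.1 Event-Triggered Control

Dividing $\rho,u,y$ by $\rho_s$ and replacing $\lambda(w)$ by $\lambda(\rho_sw)$, we may assume $\rho_s=1$. All controller formulas and the proofs of Theorems 2 and 4 use these units.

The controller works in *runs*. During a run, feedback from the measured change of load flattens the density. Each run begins with a jump of $\ln u$, called its *kick*, which shifts the load and also serves as a marker. A supervisor raises the *level* of the controller whenever a run does not behave as predicted.

**Parameters.** To a level $R\ge1$ we associate

$$\begin{gathered}
\nu=\frac{10^{-3}}{2R+3},\qquad E=e^{R+3},\qquad K=\frac E\nu,\qquad \bar c=2KE,\qquad k_0=\left\lceil e^{\bar c}\ln\frac1\nu\right\rceil,\\
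N=4Ek_0,\qquad \mu=\frac{\nu}{2NE+5},\qquad n=\left\lceil\frac{4\bar cEN}{\mu}\right\rceil,\qquad h=\frac Nn.
\end{gathered}\tag{8}$$

In particular, $R\le\nu K$, $N\ge2(R+1)$ and $Kh\le\bar cEh\le\mu/4$.

**A run.** A run with kick $\eta\in[-1,1]$ starts at a time $T=t_0$. Its events and its input are

$$t_{i+1}=\inf\left\{t>t_i:\int_{t_i}^t(u+y)\ge h\right\}, \tag{9}$$

$$u(t)=u(T^-)\,e^{\eta-KD(t_i)}\quad\text{for }t\in[t_i,t_{i+1}),\qquad D(t)=\int_T^t(u-y). \tag{10}$$

It ends at $T'=t_n$, unless it is interrupted at an earlier event. Its *spread* $\Omega(t)$ is the diameter of the set

$$\{\ln u(\tau):T\le\tau<t\}\cup\{\ln y(\tau):T\le\tau\le t\}.$$

If $\eta\ne0$, a detector stores the value of $\ln y$ at $T$. It raises an *alarm* as soon as $\ln y$ differs from the stored value by at least $|\eta|/3$. The stored value is refreshed after each alarm and each event; if the two coincide, the alarm is raised first. The detector stops after a second alarm. Alarms do not update $u$.

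If there is exactly one alarm in $(T,T']$, at a time $t_a$, the run returns the load estimate

$$\hat W=\int_T^{T'}u-\int_{t_a}^{T'}y. \tag{11}$$

**The supervisor.** The controller first waits. It keeps $u=u_-$ until the first integer time $S_1\ge1$ at which

$$a_0:=\min\Big(1,\ \sup_{0\le t<S_1}|\ln(y(t)/u_-)|\Big)>0.$$

It then goes through *stages* $j=1,2,\dots$. Stage $j$ starts at a time $S_j$ and uses the parameters (8) of the level $R_j$, where

$$R_1=1,\qquad R_{j+1}=R_j+1+B_j,\qquad B_j=2K_jN_j(2K_jN_j+4).$$

A stage consists of consecutive runs $k=0,1,\dots$, with starting times $T_k$ and final spreads $\Omega_k$. For $k\ge2$ let $z_k=K(1-\hat W)$, where $\hat W$ is returned by run $k-1$. The kicks are

$$\eta_0=0,\qquad \eta_1=\min\big(1,\Omega_0+a_0e^{-S_j}\big),\qquad \eta_2=-\eta_1\operatorname{sgn}(z_2),\qquad \eta_k=\operatorname{sat}\big(\tfrac34z_k\big)\quad(k\ge3). \tag{12}$$

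Run $k$ is *accepted* if it passes the following tests.

- **(T1)** At each event $t_i$ with $i\ge1$, we have $\Omega(t_i)\le3R$ if $k=0$, and $\Omega(t_i)\le2|\eta_k|$ if $k\ge1$. The run is interrupted at the first event at which this fails.
- **(T2)** If $k\ge1$, there is exactly one alarm.
- **(T3)** If $k\ge2$, then $|z_{k+1}-z_k+\eta_k|\le|\eta_k|/20$.

When a run ends without being accepted, the next stage starts at once. This completes the design, in which $\lambda$ does not appear.

**Theorem 2.** *Let $\lambda:\mathbb R_+\to(0,+\infty)$ be locally Lipschitz, and let $\rho_s,\bar r>0$. There exist $M,\sigma,\tau>0$, depending only on $\lambda,\rho_s,\bar r$, with the following property.*

*Consider any initial pair with $r(0)\le\bar r$ that is not an equilibrium pair at some $w\ne\rho_s$. Then the closed-loop solution exists for all $t\ge0$, consecutive updates of $u$ are at least $\tau$ apart, and*

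$$r(t)\le Me^{-\sigma t}r(0)\qquad\text{for all }t\ge0. \tag{13}$$

We need two lemmas. The first holds at every level, whatever the plant.

**Lemma 1.**

*(a) In every run, $|D|\le N$ and $|D|\le N\Omega(T')/2$. Any returned estimate satisfies $|\hat W|\le N$. Under rule (T1), $|D|\le4R/K$, whether or not the run is interrupted.*

*(b) If the marker of a run exits in $(T,T']$ and there is exactly one alarm, then $\hat W=W(T')$.*

*(c) If run $k\ge3$ is accepted, then $z_{k+1}$ has the sign of $z_k$ and*

$$|z_{k+1}|\le|z_k|-0.95|\eta_k|. \tag{14}$$

*If in addition $|z_k|\le4/3$, then $|\eta_{k+1}|\le|\eta_k|/3$. For every accepted run $k\ge1$, we have $|\eta_{k+1}|\ge|\eta_k|/5>0$.*

**Proof of Lemma 1:** (a) The first three bounds follow from $\int_T^{T'}(u+y)\le N$ and

$$|u-y|\le\tfrac12(u+y)\,|\ln u-\ln y|. \tag{15}$$

Suppose the run ends at $t_i$ with $i\ge2$. Then (T1) held at $t_{i-1}$, so (10) gives $K|D(t_l)|\le3R$ for $l\le i-2$. Between consecutive events $D$ changes by at most $h$. Thus $|D|\le3R/K+2h\le4R/K$. The case $i=1$ is immediate.

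(b) Just before the marker exits, $\ln y$ is within $|\eta|/3$ of the stored value. It then jumps by $\eta$, which raises an alarm. Hence $t_a=t^*$, and (6) applies.

(c) For $k\ge3$ we have $|z_k|\ge\frac43|\eta_k|$, with equality if $|z_k|\le4/3$. Test (T3) therefore gives the sign, inequality (14), and $|z_{k+1}|\ge0.28|\eta_k|$. If $|z_k|\le4/3$, then (14) gives $|z_{k+1}|\le|z_k|/3$. Finally, $|\eta_2|=\eta_1>0$, and (T3) for run 2 gives $|z_3|\ge0.95\eta_1$. The assertions on the kicks now follow from (12). ◁

The second lemma describes a run whose level is high enough. For later use, we allow the controller to read $\hat y=ye^{\xi}$ in place of $y$ in all its formulas. Here $\xi$ is right-continuous and piecewise continuous, with $|\xi|\le\delta$.

**Lemma 2.** *Suppose that $\ell$ is Lipschitz on $\mathbb R_+$ with constant $R$. Consider a run of level $R$, performed without interruption, with $r(T)\le R+1$. Let $A>0$ satisfy*

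$$\omega(T)+|\eta|\le A\le2R+3,\qquad \delta\le\frac{\mu A}{8KN}.$$

*(i) For $t\in[T,T']$,*

$$r(t)\le r(T)+|\eta|+\nu A,\qquad|\ln W(t)-\ln W(T)|\le2\nu A.$$

*Moreover, $\omega(T')\le3\nu A$.*

*(ii) $\Omega(T')\le(1+8\nu)A$. If $\eta=0$, then also $\Omega(T')\ge\omega(T)-6\nu A$.*

*(iii) If $\omega(T)\le|\eta|/50$ and $A=1.02|\eta|$, then there is exactly one alarm. It occurs at $s=s(T)+1$, and*

$$K|\hat W-W(T')|\le2KN\delta\le\nu A,\qquad\big|K(W(T')-W(T))-\eta\big|\le0.03|\eta|.$$

The proof is given in Appendix B.

**Proof of Theorem 2:** An equilibrium pair at $1$ stays at rest, so assume that the initial pair is not an equilibrium pair. Constants below depend only on $\lambda$ and $\bar r$, and $C$ may change from line to line. Each event time is finite, because $u$ is positive and constant between events. Theorem 1 therefore defines the solution up to the supremum of the event times.

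*Step 1: The waiting phase and a bound for each stage.* The quantities $|\ln W(0)|$ and $|\ln u_-|$ are bounded by a constant. If $y\equiv u_-$ on $[0,1/\lambda(W(0)))$, then $W$ is constant on that interval, and (4) gives $\rho_0\equiv u_-/\lambda(W(0))$. This case has been excluded. Hence $S_1\le1+1/\lambda(W(0))$. Since $y=u_-$ before time $S_1-1$, we have $W\le W(0)+u_-\le j_0$ on $[0,S_1]$, for a constant integer $j_0$.

By Lemma 1(a) and (10), any run changes $W$ and $\ln u$ by at most $2KN$. An accepted run with $k\ge3$ changes them by at most $2KN|\eta_k|$. By (14) and $|z_3|\le K(N+1)$, the kicks of these accepted runs have total size at most $2KN$. A stage contains at most four other runs. Therefore stage $j$ changes $W$ and $\ln u$ by at most $B_j$, and

$$W(t)\le j_0+R_j-j,\qquad|\ln(u(t)/u_-)|\le R_j-j\qquad(0\le t<S_j). \tag{16}$$

*Step 2: A bound on the load that does not depend on the stage.* Let $j\ge j_0$ and $w_j=\max(W(S_j),1)$. By (16), $w_j\le R_j$. We claim that every run of stage $j$ starts with

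$$W(T_k)\le w_j+12R_j/K_j.$$

For $k\le3$ this follows from Lemma 1(a). Suppose that it holds up to some $k\ge3$ and that run $k$ is accepted. On runs $0,\dots,k$ we then have

$$W\le w_j+16R_j/K_j\le R_j+1\le N_j/2. \tag{17}$$

By (5), the markers of runs $k-1$ and $k$ exit during their own runs. By Lemma 1(b), $z_k$ and $z_{k+1}$ are computed from the true load. Lemma 1(c) then places $W(T_{k+1})$ between $W(T_k)$ and $1$, which proves the claim.

Thus (17) holds throughout the stage, and $w_{j+1}\le w_j+16R_j/K_j$. Since $R_j/K_j\le10^{-3}e^{-j}$, summing these increments and using (16) gives

$$W(t)\le\bar W:=R_{j_0}+1\qquad\text{at all times.}$$

We may therefore make $\lambda$ constant on $[\bar W,+\infty)$ without changing the solution. Then $\ell$ is bounded and globally Lipschitz, with some constant $L$.

*Step 3: The number of stages is bounded.* Fix an integer

$$j_1\ge\max\{2,\ L,\ \bar r,\ |\ln u_-|+\sup|\ell|\},$$

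depending only on $\lambda$ and $\bar r$. Suppose that stage $j_1$ is reached, and write $R=R_{j_1}$. Each logarithmic density present at $S_{j_1}$ is either an initial value or an earlier value of $\ln u-\ell(W)$. Hence (16) gives $r(S_{j_1})\le R$. We show that every run of this stage is accepted.

Apply Lemma 2 to run 0 with $\delta=0$ and $A=\omega(T_0)+a_0e^{-S_{j_1}}\le2R+1$. Part (ii) shows that (T1) holds and that $\eta_1\ge\min(1,A/2)$. Part (i) then gives $\omega(T_1)\le\eta_1/50$.

Now let $k\ge1$, and suppose that

$$\omega(T_k)\le|\eta_k|/50,\qquad|\ln W(T_k)|\le R+0.01. \tag{18}$$

By (7), Lemma 2 applies with $A=1.02|\eta_k|$. It shows that run $k$ returns the true load and passes (T1) and (T2). If $k\ge2$, the previous estimate was also exact, so (T3) holds as well. By Lemma 1(c),

$$\omega(T_{k+1})\le3.06\,\nu|\eta_k|\le|\eta_{k+1}|/50.$$

Each of the runs $0,1,2$ increases $|\ln W|$ by at most $0.002$. By Lemma 1(c), later runs do not increase its value from $T_k$ to $T_{k+1}$. Hence (18) holds for all $k\ge1$, and the stage never ends.

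There are therefore at most $j_1$ stages. By Steps 1 and 2, the quantities $|\ln u|$, $|\ln b|$ and $|\ln y|$ are bounded by a constant. By (9), the time between events is bounded below by a constant $\tau>0$, so the solution is global. Also, the duration of every run is bounded above by a constant.

*Step 4: Growth during one run.* Let $\phi(t)=\sup_{[T,t]}r$. The bounds just obtained give $|\dot W|\le C\phi$ almost everywhere. From (10) and $\ln b=\ln u-\ell(W)$ we get

$$\phi(t)\le r(T)+|\eta|+(K+L)\sup_{[T,t]}|W-W(T)|\le r(T)+|\eta|+C\int_T^t\phi.$$

Gronwall's lemma bounds $\phi$. Moreover, $\ln u$ and $\ln y$ differ from $\ell(1)$ by at most $C\phi(T')$. Thus

$$\sup_{[T,T']}r+\Omega(T')\le C\big(r(T)+|\eta|\big). \tag{19}$$

The same argument applies to the waiting phase and gives

$$\sup_{[0,S_1]}r+a_0\le Cr(0). \tag{20}$$

*Step 5: Decay during an arbitrary stage.* Fix a stage $j$, whose level need not be high enough for Lemma 2. Set $\chi_j=r(S_j)+a_0e^{-S_j}$. By (12) and (19), both $r$ and the kicks are at most $C\chi_j$ on runs $0,1,2$.

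If run 2 is accepted, then $|z_3|\le C\chi_j$. Indeed, if $\chi_j$ is below a suitable constant, then $W\le2\le N/2$ on run 2. In that case (5) and Lemma 1(b) give $z_3=K(1-W(T_3))$. Otherwise we use $|z_3|\le K(N+1)$.

For $k\ge3$ we have $|\eta_k|\ge|z_k|/(K(N+1))$. Hence (14) yields a constant $q\in(0,1)$ such that, for every run $k\ge3$ that is started,

$$|\eta_k|\le|z_k|\le C\chi_jq^k. \tag{21}$$

In particular, there is a constant integer $k_1\ge3$ such that $|z_k|\le4/3$ for $k\ge k_1$.

Let $m=\lceil\bar W\rceil$. Suppose that $k\ge k_1$ and that runs $k,\dots,k+m-1$ are accepted. Since $mN\ge2\bar W$, (5) shows that the marker of run $k$ exits in $(T_k,T_{k+m}]$. If it exited in $(T_l,T_{l+1}]$ with $l>k$, Lemma 1(c) would give

$$\Omega_l\ge|\eta_k|\ge3|\eta_l|,$$

contradicting (T1). So it exits during run $k$.

This has two consequences. First, $z_{k+1}=K(1-W(T_{k+1}))$ by Lemma 1(b). Second, every part present at $T_{k+1}$ was released during run $k$, so (T1) and Lemma 1(a) give

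$$\omega(T_{k+1})\le\Omega_k+LN\Omega_k\le C|\eta_k|.$$

By (7) and (21), it follows that $r(T_{k+1})\le C\chi_jq^k$.

Now let $t$ belong to run $l$, accepted or not. All earlier runs of the stage were accepted. If $l\ge k_1+m$, take $k=l-m$ above and apply (19) and (21) to the next $m$ runs. If $l<k_1+m$, apply (19) to the runs from $T_0$ onward. In both cases $r(t)\le C\chi_jq^l$. Since $t-S_j\le C(l+1)$, there is a constant $\sigma\in(0,1]$ such that

$$r(t)\le C\chi_je^{-\sigma(t-S_j)}\qquad\text{throughout stage }j. \tag{22}$$

*Step 6: Conclusion.* From (22) and $\sigma\le1$ we get $\chi_{j+1}\le C\chi_je^{-\sigma(S_{j+1}-S_j)}$. There are at most $j_1$ stages, and $S_1$ is bounded. Combining these inequalities with (20) and (22) gives (13). ◁

**Remark 1.** Estimate (13) has the form of the state-feedback estimate of [10], except that $r(0)$ also accounts for the initial influx. As in [10], the rate and the dwell time depend on the size of the initial condition. The controller itself does not depend on $\bar r$.

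**Remark 2.** Every profile can be brought to $\rho_s$ without knowledge of $\lambda$. Choose $u_-=e^{\epsilon}y(0)$ with $0<\epsilon\le1$. The resulting pair is never an equilibrium pair, and $r(0)\le\sup_x|\ln(\rho_0(x)/\rho_s)|+\epsilon$. The constants in (13) do not depend on $\epsilon$.

### 4.2 Limits of Stabilization from the Outflux

By an *outflux feedback* we mean any deterministic causal rule that produces $u$ from $u_-$ and $y$, with unique closed-loop solutions. It may be dynamic, time-varying or discontinuous.

**Theorem 3.**

*(a) Suppose that an outflux feedback leaves the equilibrium pair at $\rho_s$ at rest for every constant speed law. Then it leaves every equilibrium pair at rest, for every speed law. Hence no controller that is independent of $\lambda$ satisfies (13) on a larger set of initial pairs than the controller of Theorem 2.*

*(b) Let $\lambda$ be given, and let $u_-=u_s$. Some outflux feedback makes $\rho_s$ globally asymptotically stable in the logarithmic norm if and only if*

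$$f(w)\ne f(\rho_s)\qquad\text{for all }w>0,\ w\ne\rho_s. \tag{23}$$

*In that case, the controller of Section 4.1 gives*

$$\sup_x\left|\ln\frac{\rho(t,x)}{\rho_s}\right|\le Me^{-\sigma t}\sup_x\left|\ln\frac{\rho_0(x)}{\rho_s}\right|$$

*for every $\rho_0\in X$. The constants $M,\sigma$ and the dwell time are uniform on sets that are bounded in the logarithmic norm.*

**Proof of Theorem 3:** (a) Consider an equilibrium pair at $w$ for a speed law $\lambda$. For the constant speed $f(w)/\rho_s$, the pair $(\rho_s,f(w))$ is an equilibrium pair at $\rho_s$. The feedback therefore answers $u_-=f(w)$ and $y\equiv f(w)$ with $u\equiv f(w)$. These same signals, together with $\rho\equiv w$, solve the closed loop for $\lambda$. Since (13) forces the equilibrium pair at $\rho_s$ to stay at rest, the last assertion follows.

(b) Stability forces the feedback to answer $y\equiv u_s$ with $u\equiv u_s$. If (23) fails at $w$, then $\rho\equiv w$ is a closed-loop solution that does not converge to $\rho_s$.

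If (23) holds, then no pair $(\rho_0,u_s)$ is an equilibrium pair at $w\ne\rho_s$, so Theorem 2 applies. The contribution of $u_-$ to $r(0)$ is $|\ell(\rho_s)-\ell(W(0))|$. On bounded sets, this is at most a constant times the logarithmic norm of $\rho_0$. ◁

### 4.3 Robustness with Respect to Measurement Errors

The load estimate (11) is renewed in every run, so measurement errors do not accumulate from one run to the next. When an adequate level $R$ is known, the waiting phase and the tests can be dropped.

Fix $\epsilon\in(0,1]$. Starting at $t=0$, perform runs of level $R$, with $\hat y=ye^\xi$ in place of $y$, and with the kicks

$$\begin{gathered}
\eta_0=0,\qquad\eta_1=\min(1,\Omega_0+\epsilon),\qquad\eta_k=\operatorname{sgn}(z_k)\min\big(1,\tfrac34Z_k\big)\quad(k\ge2),\\
Z_k=\max\big\{|z_k|,\ \tfrac43\epsilon,\ \tfrac4{15}|\eta_{k-1}|\big\}.
\end{gathered}\tag{24}$$

**Theorem 4.** *In the units $\rho_s=1$, let $R\ge1$ and suppose that $\ell$ is Lipschitz with constant $R$ on $[0,e^{R+3}]$. There exist $M,\sigma,\tau>0$, depending only on $\lambda$ and $R$, with the following property.*

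*Let $r(0)\le R$, $\epsilon\in(0,1]$ and $|\xi|\le\mu\epsilon/(8KN)$. Then every kicked run has exactly one alarm, consecutive updates are at least $\tau$ apart, and*

$$r(t)\le M\big(e^{-\sigma t}r(0)+\epsilon\big)\qquad\text{for all }t\ge0.$$

**Proof of Theorem 4:** Make $\lambda$ constant beyond $e^{R+3}$. This does not affect the solution, since we will obtain $r\le R+3$. By (24), $|\eta_k|\ge\max(\epsilon,|\eta_{k-1}|/5)$ for $k\ge1$. Thus every value of $A$ used below is at least $\epsilon$, and the noise condition of Lemma 2 holds.

Apply Lemma 2 to run 0 with $A=\omega(0)+\epsilon$. As in Step 3 above, this gives (18) for $k=1$. Whenever (18) holds, Lemma 2 applies to run $k$ with $A=1.02|\eta_k|$, and it gives the first inequality of (18) for $k+1$. Part (i) gives the second inequality for $k+1=2$.

For $k\ge2$, put $\bar z_k=K(1-W(T_k))$. Lemma 2(iii) gives

$$|z_k-\bar z_k|\le0.01|\eta_k|,\qquad|\bar z_{k+1}-\bar z_k+\eta_k|\le0.03|\eta_k|,\qquad|z_{k+1}-z_k+\eta_k|\le0.05|\eta_k|.$$

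If $|z_k|\ge2$, then $W(T_{k+1})$ lies between $W(T_k)$ and $1$. Otherwise $|\bar z_{k+1}|\le4$, so $|\ln W(T_{k+1})|\le1$. Hence (18) holds for all $k\ge1$, and $r\le R+3$ at all times. The dwell time and an upper bound on the duration of a run follow from (9).

Next, $Z_k\ge\frac43|\eta_k|$ and $|z_{k+1}|\le\big||z_k|-|\eta_k|\big|+0.05|\eta_k|$. Considering the cases $|z_k|\ge|\eta_k|$ and $|z_k|<|\eta_k|$, we find

$$Z_{k+1}\le\max\big\{Z_k-\tfrac14|\eta_k|,\ \tfrac43\epsilon\big\}.$$

Since $Z_k\le K(N+1)$, we have $|\eta_k|\ge Z_k/(K(N+1))$. Hence $Z_k\le q^{k-2}Z_2+\frac43\epsilon$ for a constant $q<1$.

By Lemma 2, both $Z_2$ and the values of $r$ on runs 0 and 1 are at most $C(r(0)+\epsilon)$. By (7), (18) and Lemma 2(i), we have $r\le CZ_k$ on run $k\ge2$. The estimate follows. ◁

### 4.4 Global Stability under Static Outflux Feedback

We now determine when a dynamic controller is needed. Consider the law of Coron and Wang,

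$$u(t)-u_s=\kappa\,(y(t)-u_s),\qquad\kappa\in\mathbb R. \tag{25}$$

In this subsection we use their setting: $\lambda\in C^1(\mathbb R;(0,+\infty))$, and $\rho_0\in L^2(0,1)$ is not required to be positive. By [11, Lemma 2.1 and its proof], the closed loop has a unique weak solution in $C^0(\mathbb R_+;L^2(0,1))$. It is given by (3), with

$$b(s)=\kappa\,b(s-1)+(1-\kappa)\,g(W(s)),\qquad g=u_s/\lambda. \tag{26}$$

We write $\|\cdot\|$ for the $L^2(0,1)$ norm.

**Theorem 5.** *The equilibrium $\rho_s>0$ of (1), (2), (25) is globally asymptotically stable in $L^2(0,1)$ if and only if $|\kappa|<1$ and*

$$(w-\rho_s)\big(f(w)-f(\rho_s)\big)>0\qquad\text{for all }w>0,\ w\ne\rho_s. \tag{27}$$

*If in addition $f'(\rho_s)>0$, then $\|\rho(t,\cdot)-\rho_s\|\le Me^{-\sigma t}\|\rho_0-\rho_s\|$, with $M,\sigma>0$ uniform on bounded sets.*

**Proof of Theorem 5:** Define

$$V=\|\rho-W\|^2+2\int_{\rho_s}^W(w-g(w))\,dw=\|\rho\|^2-\rho_s^2-2\int_{\rho_s}^Wg(w)\,dw,$$

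and let $\zeta(s)=b(s-1)-g(W(s))$. By (4) and (26),

$$W'=-(1-\kappa)\zeta,\qquad V'=(b(s)-g(W))^2-(b(s-1)-g(W))^2=-(1-\kappa^2)\zeta^2. \tag{28}$$

The functional $V$ is continuous on $L^2(0,1)$ and vanishes at $\rho_s$.

*Necessity.* If $|\kappa|\ge1$, then $V$ is non-decreasing. A non-constant profile with $W=\rho_s$ has $V>0$, so its solution does not converge to $\rho_s$.

Now let $|\kappa|<1$ and suppose that (27) fails. If (23) fails too, there is a second equilibrium. Otherwise, since $f(0)=0$, we must have $f<u_s$ on both sides of $\rho_s$. A constant profile $w>\rho_s$ then has $V<0$. As $V$ is non-increasing, its solution does not converge to $\rho_s$.

*Sufficiency.* Under (27), $w-g(w)$ has the sign of $w-\rho_s$ for every real $w$. Hence $V\ge0$ and $\|\rho-W\|\le\sqrt{V(0)}$. To bound the load, let

$$Q=\int_0^1\big(1-(1-\kappa)x\big)\rho\,dx.$$

By (3) and (26),

$$Q'=(1-\kappa)\big(g(W)-W\big),\qquad\Big|Q-\tfrac{1+\kappa}2W\Big|\le\sqrt{V(0)}.$$

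So $|Q-\frac{1+\kappa}2\rho_s|$ decreases whenever it exceeds $\sqrt{V(0)}$. Therefore $W$ remains in a compact interval determined by a bound on $\|\rho_0\|$. On this interval $g$ is Lipschitz, and $s$ and $t$ are comparable.

For $\theta\in[s,s+1]$ we have

$$b(\theta-1)-g(W(s))=\zeta(\theta)+g(W(\theta))-g(W(s)).$$

Taking $L^2$ norms in $\theta$ and using (28), we obtain at time $s$

$$G:=\|\rho-W\|^2+(W-g(W))^2=\|\rho-g(W)\|^2\le C\int_s^{s+1}\zeta^2.$$

Thus $V(s+1)\le V(s)-cG(s)$ for some $c>0$. For loads in the compact interval, each of $V$, $G$ and $\|\rho-\rho_s\|$ tends to zero if and only if the others do. This gives stability and convergence.

If $f'(\rho_s)>0$, then $V$ and $G$ are both comparable to $\|\rho-\rho_s\|^2$, and the decay is exponential. ◁

**Remark 3.** The functional $V$ is a nonlinear counterpart of the quadratic functional $V_1$ used for the linearized system in [11, Section 3.2]. For $\kappa=0$, equations (4) and (26) reduce to the delay equation of Cooke and Yorke [19].

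## 5 Illustrative Examples

The following examples are analytical.

**Increasing throughput.** For $\lambda(w)=A/(B+w)$ with $A,B>0$, we have $f'>0$. Theorem 5 recovers the global $L^2$ stabilization of [12] and extends it to every speed law with $f'>0$. Theorem 2 shows that neither $A$ nor $B$ needs to be known.

**Throughput that collapses under congestion.** For $\lambda(w)=e^{-w}$, condition (27) fails for every $\rho_s$, so (25) is never globally stabilizing.

The throughput is maximal at $\rho_s=1$. There, a constant perturbation of the density changes neither $u$ nor $y$ to first order, so the linearization is not detectable. Nevertheless (23) holds, and Theorem 3(b) gives exponential stability from every initial profile.

For $\rho_s\ne1$ and $u_-=u_s$, exactly one profile in $X$ is not attracted. It is the other constant density with the same throughput.

**A saturated bottleneck.** For $\lambda(w)=1/\max(1,w)$, all constant densities $w\ge1$ have the same outflux. An arbitrarily small initial change of the influx, as in Remark 2, suffices to steer the plant exponentially to any prescribed one of them.

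**The lumped model.** The transport structure is essential. For $\dot W=u-f(W)$ and $y=f(W)$, no outflux feedback independent of $f$ can regulate the load. Indeed, if a positive solution $W$ converges to $\rho_s$, then $W+1$ produces the same signals for a throughput law equal to $f(\cdot-1)$ on the range of $W+1$.

## 6 Concluding Remarks

The outflux alone suffices for event-triggered exponential stabilization of the re-entrant manufacturing model, at any density and without knowledge of the speed law. The only obstruction is an initial condition that is exactly another equilibrium.

The result has limitations. The parameters (8) were chosen to keep the proof short and are far too conservative for implementation. The event generator monitors $y$ continuously. Theorem 2 assumes exact measurements, while Theorem 4 requires a priori bounds and small errors. Practical tuning rules, and robustness to noise without a priori bounds, remain open.

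## Appendix

### A. Proof of Theorem 1

It suffices to treat a constant input $u$ and then concatenate. By (4), a solution must satisfy

$$W'=\frac{u}{\lambda(W)}-b(s-1),\qquad b(s)=\frac{u}{\lambda(W(s))}\qquad(s\ge0).$$

On each successive unit interval this is a scalar differential equation, locally Lipschitz in $W$, with a known piecewise continuous forcing term. It has a unique maximal solution, and $W=\int_{s-1}^sb>0$.

Set $t(s)=\int_0^sd\theta/\lambda(W(\theta))$. Then $W(s)\le W(0)+u\,t(s)$. If $t$ were bounded on the maximal interval, then $W$, $\lambda(W)$ and $s$ would be bounded too, and the solution could be continued. Hence $t(s)$ is a bijection onto $\mathbb R_+$, and (3) defines the unique global solution. The stated regularity follows from the formula for $b$ and the left-continuity of $\rho_0$.

Since $W$ is continuous, a jump of $\ln u$ at $T>0$ is an equal jump of $\ln b$ at $s(T)$. By (4), it is an equal jump of $\ln y$ at $s(T)+1$. Finally,

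$$\int_T^ty=\int_{s(T)-1}^{s(t)-1}b,$$

which is at least $W(T)$ exactly when $s(t)\ge s(T)+1$, with equality at $t^*$. Combining this with $\dot W=u-y$ gives (5) and (6). ◁

### B. Proof of Lemma 2

Shift $s$ so that the run corresponds to $0\le s\le\bar s$, and write $W_0=W(T)$. Let

$$p=\ln b,\qquad p_-=\ln u(T^-)-\ell(W_0),$$

so that $p(0)=p_-+\eta$. Let $I$ be the smallest closed interval containing $J(T)$ and $p(0)$. Then $|I|\le A$ and $I\subset[-R-2,R+2]$. Note also that $\nu A\le10^{-3}$ and $\delta\le\nu A$.

*Step 1: A perturbed averaging equation.* Put $P=p$ on $[-1,0)$, and

$$P(s)=p(0)-K(W(s)-W_0)-\big(\ell(W(s))-\ell(W_0)\big)\qquad(s\ge0). \tag{29}$$

Let $\varepsilon=p-P$. By (10), for $t\in[t_i,t_{i+1})$,

$$\varepsilon=K\big(D(t)-D(t_i)\big)+K\int_T^t(\hat y-y). \tag{30}$$

Since $|\hat y-y|\le2\delta\hat y$, we have

$$K\int_T^{T'}|\hat y-y|\le2KN\delta\le\mu A/4. \tag{31}$$

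Almost everywhere, $|(\ell\circ W)'|\le R|W'|\le K|W'|$. Therefore (4) and (29) give

$$P'=-c(s)\big(p(s)-p(s-1)\big)=-c(s)\big(P(s)-\psi(s)\big), \tag{32}$$

where $c$ is measurable and

$$\psi(s)=P(s-1)+\varepsilon(s-1)-\varepsilon(s),\qquad0\le c(s)\le2K\max\big(b(s),b(s-1)\big).$$

*Step 2: Confinement.* Let $s_*$ be the largest number in $[0,\min(\bar s,NE+1)]$ such that $|\varepsilon|\le\mu A$ on $[0,s_*)$. It is positive, because $\varepsilon(0)=0$ and $\varepsilon$ is right-continuous.

For integers $m\ge0$, let $I_m$ be the smallest closed interval containing the values of $P$ on $[m-1,m]\cap[-1,s_*)$. Then $I_0\subset I$. By (32), for $s\in[m,m+1]$ with $s<s_*$,

$$P(s)=\alpha P(m)+(1-\alpha)\bar\psi,\qquad\alpha=\exp\Big(-\int_m^sc\Big), \tag{33}$$

where $\bar\psi$ is a weighted average of $\psi$ and lies within $2\mu A$ of $I_m$. Thus $I_{m+1}$ lies within $2\mu A$ of $I_m$. Consequently, on $[-1,s_*)$,

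$$P\text{ and }p\text{ lie within }(2NE+5)\mu A=\nu A\text{ of }I. \tag{34}$$

It follows that $|p|\le R+3$ and $c\le\bar c$. It also follows that

$$\frac1E\le\frac{d}{ds}\int_T^t(u+\hat y)=b(s)+e^{\xi}b(s-1)\le4E. \tag{35}$$

In particular, $s_*\le NE$.

Moreover, $|\ln u-\ln\hat y|\le A+2\nu A+\delta\le2A$. By (15), (30) and (31),

$$|\varepsilon|\le KhA+\mu A/4\le\mu A/2$$

on $[0,s_*)$. If $s_*<\bar s$, the same bound holds at $s_*$, since (30) involves only integrals over the past. Right-continuity would then contradict the maximality of $s_*$. Hence $s_*=\bar s$, and (35) gives $k_0\le\bar s\le NE$.

*Step 3: Contraction and proof of (i).* In (33) we have $\alpha\ge e^{-\bar c}$. Therefore

$$|I_{m+1}|\le(1-e^{-\bar c})|I_m|+4\mu A.$$

By the choice of $k_0$, this gives $|I_{k_0}|\le\nu A+4k_0\mu A$. Afterwards the intervals expand by at most $2\mu A$ on each side per step. Including the error $\varepsilon$, we obtain

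$$\omega(T')\le\nu A+(4\lceil\bar s\rceil+2)\mu A\le3\nu A.$$

From (29) and (34), $(K-R)|W-W_0|\le(1+\nu)A$, and so $|W-W_0|\le2A/K$. Since $W\ge1/E$, $E=\nu K$ and $R\le\nu K$, we get

$$|\ln W-\ln W_0|\le2\nu A,\qquad|\ell(W)-\ell(W_0)|\le2\nu A. \tag{36}$$

The bound on $r(t)$ follows from (34). This proves (i).

*Step 4: Proof of (ii).* By (4) and (36),

$$|\ln u-\ell(W_0)-p(s)|\le2\nu A,\qquad|\ln\hat y-\ell(W_0)-p(s-1)|\le3\nu A. \tag{37}$$

Together with (34), this gives $\Omega(T')\le(1+8\nu)A$. Suppose that $\eta=0$. Then $J(T)$ is the smallest closed interval containing $p(0)$ and the values $p(s-1)$ for $0\le s<1$. Hence (37) also gives the lower bound.

*Step 5: Proof of (iii).* For $s<1$, (37) shows that $\ln\hat y$ varies by at most $\omega(T)+6\nu A<|\eta|/3$. So there is no alarm before $s=1$.

At $s=1$ we have $p(s-1)=p_-+\eta$. Hence $\ln\hat y$ differs from the stored value by at least $|\eta|-\omega(T)-6\nu A>|\eta|/3$, and an alarm is raised.

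For $s>1$, the stored value was taken at some $\tilde s\ge1$, and $s-\tilde s\le Eh$ by (35). By (32) and (34), $|P'|\le2\bar cA$ on $[0,\bar s]$. So $\ln\hat y$ differs from the stored value by at most

$$2\bar cAEh+2\mu A+6\nu A\le9\nu A<|\eta|/3.$$

There is therefore no further alarm. The bound on $\hat W-W(T')$ now follows from (6), (11) and (31).

Finally, letting $s\to\bar s^-$ in (29) gives

$$K(W(T')-W_0)-\eta=p_--p(\bar s^-)+\varepsilon(\bar s^-)-\big(\ell(W(T'))-\ell(W_0)\big).$$

Both $p_-$ and $\ln W_0$ belong to $J(T)$. Both $p(\bar s^-)$ and $\ln W(T')$ belong to $J(T')$. By (i) and (36), the right-hand side is therefore at most $\omega(T)+8\nu A\le0.03|\eta|$ in absolute value. ◁
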